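\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\sig}{\sigma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\title[Escaping affine actions and dominance]
{A group with an escaping affine action has no dominant system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
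A measure preserving action is dominant if its generic extension is isomorphic
to it. By theorems of Austin, Glasner, Thouvenot and Weiss and of Lott, a free
ergodic action of an amenable group is dominant exactly when it has positive
entropy. We show that a countable group has no dominant action at all if some
random walk escapes at a linear rate in one of its affine isometric actions on
Hilbert space. This determines the dominant ergodic actions of, among others,
the infinite finitely generated subgroups of $GL_2$, the infinite lattices in
semisimple Lie groups, and the groups acting non-elementarily on trees. For
these groups dominance holds exactly when the group is amenable and the action
is free and has positive entropy.
\end{abstract}

\keywords{dominant systems, generic extensions, non-amenable groups,
affine isometric actions, Poisson suspensions}


\maketitle

\tableofcontents

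\section*{Introduction}

Let $G$ be a countable group. A \emph{system} is a measure preserving action of
$G$ on a standard probability space. For a system $(X,\mu)$ let $\Scal$ be the
space of Rokhlin cocycles $(g,x)\mapsto S^g_x$ with values in the group
MPT$(I,\lambda)$ of automorphisms of the unit interval. Each $S\in\Scal$ defines
an extension
\[
\hat S^g(x,r)=(gx,S^g_xr),\qquad (x,r)\in X\times I .
\]
The weak topology on actions makes $\Scal$ a Polish space.

\begin{defn}
$X$ is \emph{dominant} if $\{S\in\Scal:\hat S\cong X\}$ is comeager.
\end{defn}

The notion is due to Austin, Glasner, Thouvenot and Weiss \cite{AGTW}. They proved that a
free ergodic action of an infinite amenable group is dominant if its entropy is
positive, and they proved the converse for $\mathbb Z$. Lott \cite{Lott} then proved
the converse for all amenable groups. Both halves depend on hyperfiniteness and
on classical entropy theory. Here we treat a large class of non-amenable groups,
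for which the answer turns out not to depend on the action.

Given an affine isometric action $gu=U_gu+b(g)$ of $G$ on a real Hilbert space
$H$, put
\[
\psi(g)=\tfrac12\|b(g)\|^2 .
\]
The functions of this form are the conditionally negative definite functions on $G$.

\begin{defn}
The affine action is \emph{escaping} if, for some finitely supported symmetric
probability $p$ on $G$, the sequence $\sum_g p^{*n}(g)e^{-\psi(g)}$ decays
exponentially. We say that $G$ has \emph{property} (E) if it has an escaping
affine action.
\end{defn}

Equivalently, $\psi$ grows at least linearly along the random walk, outside an event of
exponentially small probability. No properness is required, and $p$ need not
generate $G$.

\begin{thm}\label{main}
Let $G$ have property {\rm(E)}, and let $X$ and $Z$ be any two systems. Then the
set of $S\in\Scal$ for which $\hat S$ is a factor of $Z$ is meager. In
particular every isomorphism class in $\Scal$ is meager, and $X$ is not dominant.
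\end{thm}

Combining this with \cite{AGTW} and \cite{Lott} gives the following extension of
their theorem.

\begin{thm}\label{class}
Let $G$ be an infinite countable group which is amenable, or has property
{\rm(E)}, or has Kazhdan's property {\rm(T)}. An ergodic system $X$ is dominant if
and only if $G$ is amenable and $X$ is free and has positive entropy. The
hypothesis on $G$ holds for every infinite countable group of one of the following kinds.
\begin{enumerate}
\item Groups with a conditionally negative definite $\psi$ such that
$\sum_g e^{-\psi(g)}<\infty$. These include the groups acting properly on a
CAT$(0)$ cube complex of bounded degree, and the discrete subgroups of finite
products of groups $SO(n,1)$, $SU(n,1)$ and automorphism groups of locally finite
regular trees.
\item Groups with a finite index subgroup that acts non-elementarily on a tree,
or on a real or complex hyperbolic space.
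\item Finitely generated subgroups of $GL_2(K)$, for any field $K$.
\item Lattices in connected semisimple Lie groups with finite center.
\item Groups with an unbounded cocycle in a non-amenable representation, in
particular groups with positive first $\ell^2$-Betti number.
\end{enumerate}
\end{thm}

We do not obtain a classification for all countable groups. What remains open is
stated at the end of the paper.

The proof of Theorem \ref{main} uses no entropy. We perturb an extension by
switching between two copies of it along an almost invariant set, a device
familiar from Kerr and Pichot \cite{KP}. The set comes from a Poisson process of
large intensity $M$. If the perturbed extensions were all factors of $Z$, we would
obtain intertwining operators from $L^2(Z)$ to the first Poisson chaos. We
measure these operators by their effect on exponential decay rates in $L^4$. For
finite $M$ they lose a little in the rate. In the limit $M\to\infty$ the process becomes
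Gaussian, and the adjoint operator gains strictly more than was lost. We obtain
a positive operator that strictly raises decay rates, and such an operator must
nearly annihilate almost invariant functions.

The Poisson process lives on the Maharam extension of a nonsingular Gaussian
action. These actions were introduced by Arano, Isono and Marrakchi \cite{AIM}
(see also \cite{MV}), and the rate $\Lambda$ below is essentially the logarithm of
their spectral radius. Poisson suspensions of Maharam systems appear in Roy's work on
stable processes \cite{Roy}. For $\mathbb Z$, disjointness of Poisson from Gaussian systems
was studied, by other methods, in \cite{LPR}. The outer Baire category argument
follows the pattern of the zero entropy proofs in \cite{AGTW} and \cite{Lott}.

\section{Fock spaces}\label{sec-F}

Fix an affine isometric action of $G$ on a real Hilbert space $H$, which we may
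assume separable. For $t>0$ let $\Fcal_t$ be the Hilbert space of complex
functions on $H$ with reproducing kernel $e^{t\ip uw}$, and let $\|\cdot\|_t$ be
its norm. The constant $1$ is a unit vector and $\ip F1=F(0)$. We view tensor
products of these spaces as spaces of functions of several variables, and write
$\Fcal_t^2=\Fcal_t\otimes\Fcal_t$. We need three standard facts (see \cite{Ja}
for background).

\smallskip
\noindent(F1) Each $F\in\Fcal_t$ is an orthogonal sum of homogeneous polynomials
$F_k$, and $\|F\|_t^2=\sum_k t^{-k}\|F_k\|_1^2$. Thus $\Fcal_t\subset\Fcal_{t'}$
contractively when $t\le t'$. For complex $\alpha$ put
$F(\alpha\,\cdot)=\sum_k\alpha^kF_k$. For $|\alpha|^2\le t$ this defines a contraction
$\Fcal_1\to\Fcal_t$ which is strongly continuous in $\alpha$. It is analytic for
$|\alpha|^2<t$ and unitary for $|\alpha|^2=t$.

\smallskip
\noindent(F2) If a linear map $L:H^l\to H^k$ satisfies
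$\sum_i t_i\|(Lu)_i\|^2\le\sum_j t'_j\|u_j\|^2$, then $F\mapsto F\circ L$ is a
contraction from $\bigotimes_i\Fcal_{t_i}$ to $\bigotimes_j\Fcal_{t'_j}$. Indeed,
the difference of the two kernels is positive definite.

\smallskip
\noindent(F3) For a function $F$ on $H$ and a complex number $s$ put
\[
\rho_s(g)F(u)=e^{s(\ip u{b(g)}-\psi(g))}F(g^{-1}u).
\]
For $s>0$ this is a unitary representation on $\Fcal_s$, and
$\ip{\rho_s(g)1}1=e^{-s\psi(g)}$. Restriction to the diagonal maps
$\Fcal_s\otimes\Fcal_t$ onto $\Fcal_{s+t}$ and intertwines $\rho_s\otimes\rho_t$
with $\rho_{s+t}$. Its adjoint is the isometry sending $F$ to the function
$(w,u)\mapsto F\big(\frac{sw+tu}{s+t}\big)$. All of this is checked on kernel functions.

\medskip

From now until the end of Section \ref{sec-main} the affine action is escaping.
Replace $p$ by $p*p$, so that averaging a unitary representation over $p$ gives a
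positive operator, and write $p_n=p^{*n}$. By the spectral theorem, for $\sig\geq0$,
\[
\sum_g p_n(g)e^{-\sig\psi(g)}=\int_0^1 x^n\,d\kappa_\sig(x)
\]
for a probability $\kappa_\sig$ on $[0,1]$. Put $e^{-\Lambda(\sig)}=\max\supp\kappa_\sig$.
Then
\begin{equation}\label{Lam}
\sum_g p_n(g)e^{-\sig\psi(g)}\le e^{-\Lambda(\sig)n},
\end{equation}
and $\Lambda(\sig)$ is the exact exponential rate of the left side. The function
$\Lambda$ is nondecreasing, and it is concave by H\"older's inequality. It tends to $0$ as
$\sig\to0$, by \eqref{Lam} with $n=1$, and $\Lambda(1)>0$. So its slope is
bounded below by a positive number near $0$. After rescaling $b$ we may assume that, for some $c>0$,
\begin{equation}\label{slope}
\Lambda(\sig')-\Lambda(\sig)\ge c(\sig'-\sig),\qquad 0\le\sig\le\sig'\le3 .
\end{equation}
This is the only way in which the escape hypothesis will be used.

Let $G$ act on a $\sig$-finite measure space $Y$ preserving the measure, and
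write $gf=f\circ g^{-1}$. For $W\in L^2(Y;\Fcal_s)$ and $u\in H$, evaluation at $u$
gives $W(u)\in L^2(Y)$. Define
\begin{equation}\label{B}
B_n^\sig W(u,v)=\sum_g p_n(g)\,e^{\ip v{b(g)}-\sig\psi(g)}\;g\big[W(g^{-1}u)\big],
\qquad u,v\in H .
\end{equation}
If $t>s$ then $F\mapsto F(g^{-1}\cdot)$ is bounded from $\Fcal_s$ to $\Fcal_t$. This follows from
(F3), since $F(g^{-1}\cdot)$ is the product of $\rho_s(g)F$ and a fixed element of
$\Fcal_{t-s}$. So $B_n^\sig W\in L^2(Y;\Fcal_t^2)$. An operator $T$ between
spaces of scalar functions acts on Hilbert space valued functions as $T\otimes1$,
which we again denote by $T$. If $T$ commutes with $G$, then it commutes with
every $B_n^\sig$.

\begin{lem}\label{start}
If $Z$ is a system, $\eta\in L^\infty(Z)$, $\sig\ge1$ and $t>1$, then almost
everywhere
$\|B_n^\sig(\eta\otimes1)\|_{\Fcal_t^2}\le\|\eta\|_\infty e^{-\Lambda(\sig)n}$.
\end{lem}

\begin{proof}
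The inner product of $e^{\ip\cdot{b(g)}}$ and $e^{\ip\cdot{b(h)}}$ in $\Fcal_t$ is
$e^{\ip{b(g)}{b(h)}/t}$, which is positive. So the square of the norm is at most
\[
\|\eta\|_\infty^2\sum_{g,h}p_n(g)p_n(h)\,e^{\ip{b(g)}{b(h)}/t-\sig\psi(g)-\sig\psi(h)} .
\]
Replacing $1/t$ by $\sig$ adds a positive definite kernel, so it does not decrease the
sum. The exponent then becomes $-\sig\psi(g^{-1}h)$, and we apply \eqref{Lam} with $2n$.
\end{proof}

We shall also use the Marcinkiewicz--Zygmund principle. A bounded operator between
two spaces of the form $L^4(Y;L^2(\Omega))$, where $\Omega$ may be a point, remains
bounded on the corresponding spaces of Hilbert space valued functions. To see this, apply the
operator to $\sum_j\gamma_jV_j$, where the $V_j$ are the coordinates of a function and the
$\gamma_j$ are independent standard Gaussians. Then use the equivalence of the second and
fourth moments of a Gaussian vector.

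\section{Poisson systems with almost invariant functions}\label{sec-P}

Fix $0<\ep\le1/400$ and put $\beta=\sqrt\ep$. Let $(\hat u)_{u\in H}$ be the
standard Gaussian process indexed by $H$, on its canonical probability space
$(\hat H,\nu)$. Let
\[
\Omega=\hat H\times\R,\qquad dm=d\nu(\omega)\,e^{-y}dy,\qquad
y_u=y+\beta\hat u-\tfrac12\ep\|u\|^2 .
\]
Each $y_u$ has distribution $e^{-y}dy$ under $m$. The formula
\[
g(\omega,y)=\big(U_g\omega+\beta b(g),\;y_{b(g^{-1})}(\omega,y)\big)
\]
defines an action of $G$, which preserves $m$ by the Cameron--Martin theorem. It is
the Maharam extension of a nonsingular Gaussian action \cite{AIM,MV}. A direct
computation gives
\begin{equation}\label{height}
y_u\circ g=y_{g^{-1}u}.
\end{equation}

We diagonalize this action. Put
\begin{gather*}
\Sigma=\{z:\tfrac12<\re z<\tfrac34\},\qquad s(z)=\ep z(1-z),\\
z_\xi=\tfrac12+i\xi,\qquad s_\xi=s(z_\xi)=\ep|z_\xi|^2,\qquad
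\Xi=\{\xi\in\R:1\le|\xi|\le2\}.
\end{gather*}
Note that
\begin{equation}\label{gap}
0<s(z)<\tfrac14\ep\quad\text{for real }z\in\Sigma,\qquad
\tfrac54\ep\le s_\xi\le5\ep\quad\text{for }\xi\in\Xi .
\end{equation}
For a function $V$ on $\Omega$ with values in a Hilbert space $K$ let
\[
\hat V(z)=\int_\R V(\cdot,y)e^{(z-1)y}dy,\qquad
\Lcal_zV(w)=\int_{\hat H}\hat V(z)\,e^{z\beta\hat w-z^2\ep\|w\|^2/2}\,d\nu .
\]
For $V\in L^2$ and $z=z_\xi$ the first integral is understood as a
Fourier--Plancherel transform, defined for almost every $\xi$.

\begin{lem}\label{L}
\begin{enumerate}
\item For $z\in\Sigma$ the norm of $\Lcal_zV$ in $\Fcal_{\ep|z|^2}\otimes K$ is
at most $C_z(\|V\|_2+\|V\|_4)$.
\item The map $V\mapsto(\Lcal_{z_\xi}V)_\xi$ is unitary from $L^2(\Omega;K)$ onto
$\int_\R^\oplus\Fcal_{s_\xi}\otimes K\,\frac{d\xi}{2\pi}$.
\item Let $V\in L^2\cap L^4$. For each $t$ the map
$z\mapsto\Lcal_zV\in\Fcal_t\otimes K$ is analytic on $\{z\in\Sigma:\ep|z|^2<t\}$.
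For almost every $\xi\in\Xi$ we have $\Lcal_zV\to\Lcal_{z_\xi}V$ in
$\Fcal_{s_\xi}\otimes K$ as $z\to z_\xi$ along the segment from $\frac23$ to $z_\xi$.
\item $\Lcal_z\,gV=\rho_{s(z)}(g)\Lcal_zV$. This holds for $z\in\Sigma$ if
$V\in L^2\cap L^4$, and for almost every $z=z_\xi$ if $V\in L^2$.
\end{enumerate}
\end{lem}

\begin{proof}
The Segal--Bargmann transform, which sends $F$ to the function
$w\mapsto\int Fe^{\hat w-\|w\|^2/2}d\nu$, is unitary from $L^2(\nu)$ onto
$\Fcal_1$. The function $\Lcal_zV$ is obtained by applying it to $\hat V(z)$ and then
dilating by $z\beta$. So (2) follows from (F1) and Plancherel's theorem.

For $z\in\Sigma$ the function $e^{zy}$ lies in $L^{4/3}(m)$ on $\{y>0\}$ and in
$L^2(m)$ on $\{y\le0\}$. H\"older's inequality now gives (1). The part of $\hat V$
coming from $\{y>0\}$ is analytic for $\re z<\frac34$. The part coming from
$\{y\le0\}$ is in the vector valued Hardy space $H^2$ of the half plane
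$\re z>\frac12$. By Fatou's theorem, $\hat V(z)\to\hat V(z_\xi)$ nontangentially for
almost every $\xi$. The segment in (3) is nontangential and, apart from its endpoint,
lies in $\Sigma\cap\{|z|<|z_\xi|\}$. So (3) follows from (F1).

For $z\in\Sigma$ we have the absolutely convergent integral
\[
\Lcal_zV(w)=e^{s(z)\|w\|^2/2}\int_\Omega V e^{zy_w}\,dm .
\]
Now (4) follows from \eqref{height} and the identity
$\frac12(\|w\|^2-\|g^{-1}w\|^2)=\ip w{b(g)}-\psi(g)$. We pass to the boundary line by
taking nontangential limits, and to all of $L^2$ by density.
\end{proof}

Let $\varphi\in L^2(\Omega)$ be the function of $y$ alone with
$\hat\varphi(z_\xi)=\sqrt\pi\,1_\Xi(\xi)$. It is a real unit vector, and
$\Lcal_{z_\xi}\varphi$ is the constant $\sqrt\pi\,1_\Xi(\xi)$. By Lemma \ref{L},
\begin{equation}\label{phi}
\ip{g\varphi}\varphi=\frac12\int_\Xi e^{-s_\xi\psi(g)}d\xi\ \ge\ e^{-5\ep\psi(g)} .
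\end{equation}

For a positive integer $M$ let $P_M$ be the Poisson suspension of
$(\Omega,Mm)$. It is a system. For $V\in L^1\cap L^2(\Omega)$ and a configuration
$\varpi$ put
\[
N_MV(\varpi)=M^{-1/2}\Big(\sum_{a\in\varpi}V(a)-M\int V\,dm\Big).
\]
This extends to an equivariant isometry $N_M:L^2(\Omega)\to L^2(P_M)$ with values
in the functions of mean zero. The usual moment formulas \cite{LP} give
\begin{equation}\label{mom}
\|N_MV\|_1\le2\sqrt M\|V\|_1,\qquad
\|N_MV\|_4^4\le3\|V\|_2^4+M^{-1}\|V\|_4^4 .
\end{equation}
Since $N_M$ is a normalized sum of $M$ independent copies of $N_1$, its finite
dimensional distributions become Gaussian as $M\to\infty$.

A \emph{Markov intertwiner} between two systems is a positivity preserving operator $J$
between their $L^2$ spaces which commutes with $G$ and satisfies $J1=1$, $J^*1=1$. Both $J$
and $J^*$ are contractions in every $L^q$ norm.

\begin{lem}\label{T}
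Let $X,Z$ be systems and let $J_M:L^2(Z)\to L^2(X\times P_M)$ be Markov
intertwiners. Consider the equivariant contractions
\[
T_M=(1\otimes N_M^*)J_M:L^2(Z)\to L^2(X\times\Omega).
\]
\begin{enumerate}
\item Each $T_M$ is bounded from $L^4(Z)$ to $L^4(X\times\Omega)$ and to
$L^4(X;L^2(\Omega))$.
\item If $T$ is the weak operator limit of $T_M$ along a subsequence $M\to\infty$,
then $T^*$ is bounded from $L^4(X;L^2(\Omega))$ to $L^4(Z)$.
\end{enumerate}
The same bounds hold for Hilbert space valued functions.
\end{lem}

\begin{proof}
By \eqref{mom} and interpolation $N_M$ is bounded on $L^{4/3}$. Hence $N_M^*$ maps
$L^4(P_M)$ boundedly to both $L^4(\Omega)$ and $L^2(\Omega)$. Applying this at each
$x\in X$ gives (1). If $V$ is a finite sum of products of functions in
$L^\infty(X)$ and in $L^1\cap L^\infty(\Omega)$, then \eqref{mom} gives
\[
\|T^*V\|_4\le\limsup_M\|(1\otimes N_M)V\|_4\le3^{1/4}\|V\|_{L^4(X;L^2(\Omega))}.
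\]
Such $V$ are dense, so (2) follows. The last assertion is the
Marcinkiewicz--Zygmund principle.
\end{proof}

\section{A fixed system cannot follow the Poisson systems}\label{sec-K}

The following theorem is what we need for the proof of Theorem \ref{main}. Call a
function $\eta$ \emph{$\delta$-invariant} if $\|g\eta-\eta\|_2<\delta$ for all
$g\in\supp p$. Recall that $P_M$, $N_M$ and $\varphi$ depend on $\ep$.

\begin{thm}\label{key}
There are $\delta>0$ and $\ep_0>0$ with the following property. Let
$\ep\le\ep_0$, let $X,Z$ be systems, and let $J_M:L^2(Z)\to L^2(X\times P_M)$ be
Markov intertwiners. If $\eta\in L^2(Z)$ is $\delta$-invariant, $f\in L^2(X)$, and
$\|\eta\|_2,\|f\|_2\le1$, then
\[
\limsup_{M\to\infty}|\ip{J_M\eta}{f\otimes N_M\varphi}|\le\tfrac1{10}.
\]
\end{thm}

The inner product in the theorem equals $\ip{T_M\eta}{f\otimes\varphi}$. Pass to a subsequence
along which the upper limit is attained and $T_M$ converges weakly to an operator
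$T$. We must bound $\ip{T\eta}{f\otimes\varphi}$.

For $V\in L^2(X\times\Omega;\Fcal_1)$ we write $\Lcal_zV(w;u)\in L^2(X)$, where
$w$ is the variable created by $\Lcal_z$ and $u$ is the variable of $\Fcal_1$.
Define
\begin{gather*}
\Theta:L^2(X\times\Omega;\Fcal_1)\to\int_\Xi^\oplus L^2(X;\Fcal_{1+s_\xi})\,\frac{d\xi}{2\pi},\\
(\Theta V)_\xi(u)=\Lcal_{z_\xi}V(u;u).
\end{gather*}
By Lemma \ref{L} and (F3), $\Theta$ is an equivariant coisometry. Here $G$ acts on each
$\Fcal_t$ by $\rho_t$. On $L^2(Z;\Fcal_1)$ consider the two positive contractions
\[
R=T^*\Theta^*\Theta T,\qquad A=\sum_g p(g)\,g\otimes\rho_1(g).
\]
They commute, because $R$ is equivariant.

Put $\gamma=c/200$, with $c$ as in \eqref{slope}. For $0\le a\le1$ let $\Dcal_a$ be the
linear space of those $W\in L^4(Z;\Fcal_1)$ for which there is a constant $C$ with
\begin{equation}\label{D}
\|B_n^\sig W\|_{L^4(Z;\Fcal_{2+a}^2)}\le Ce^{-(\Lambda(\sig)+\gamma a)n}
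\qquad(n\ge0,\ 1\le\sig\le2-a).
\end{equation}
Let $D_a$ be its closure in $L^2(Z;\Fcal_1)$. As $a$ grows we ask for faster
decay, but in a weaker norm and for fewer values of $\sig$.

\begin{lem}\label{step}
If $0\le a\le\frac12$, then $RD_a\subset D_{a+200\ep}$.
\end{lem}

\begin{proof}
Put $t=2+a$ and $a'=a+200\ep$. For $0<s\le5\ep$ let $\Ecal_s$ be the linear space of
those $W'\in L^4(X;\Fcal_{1+s})$ which satisfy, for some $C$,
\begin{equation}\label{E}
\|B_n^\sig W'\|_{L^4(X;\Fcal_{t+2\ep}^2)}\le Ce^{-(\Lambda(\sig-\ep/4)+\gamma a)n}
\qquad(n\ge0,\ 1+\tfrac\ep4\le\sig\le2-a).
\end{equation}
These spaces increase with $s$. Let $E_s$ be the closure of
$\bigcup_{s'<s}\Ecal_{s'}$ in $L^2(X;\Fcal_{1+s})$.

\medskip
{\bf Part I}: \emph{If $W\in\Dcal_a$, then for every $M$ we have
$(\Theta T_MW)_\xi\in E_{s_\xi}$ for almost every $\xi\in\Xi$.}

Let $V=T_MW$. For $z\in\Sigma$ put $W_z(u)=\Lcal_zV(u;u)$. By Lemma \ref{T}(1),
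Lemma \ref{L}(1) applied at each $x$, and (F3), we have
$W_z\in L^4(X;\Fcal_{1+\ep|z|^2})$.

Suppose first that $z\in\Sigma$ is real, and write $s=s(z)$. Lemma \ref{L}(4) gives
\begin{equation}\label{comm}
\Lcal_z(B_n^\sig V)(w;u,v)=\sum_g p_n(g)\,
e^{\ip{v+sw}{b(g)}-(\sig+s)\psi(g)}\,g\big[\Lcal_zV(g^{-1}w;g^{-1}u)\big].
\end{equation}
Therefore
\[
B_n^\sig W_z(u,v)=\Lcal_z(B_n^{\sig-s}V)(u;u,v-su).
\]
Now $B_n^{\sig-s}V=T_MB_n^{\sig-s}W$. If $1+\frac\ep4\le\sig\le2-a$, then
$1\le\sig-s\le2-a$ by \eqref{gap}. So \eqref{D}, Lemma \ref{T}(1) and Lemma
\ref{L}(1) bound the norm of $\Lcal_z(B_n^{\sig-s}V)$ in
$L^4(X;\Fcal_{\ep z^2}\otimes\Fcal_t^2)$ by
\[
C'e^{-(\Lambda(\sig-s)+\gamma a)n}\le C'e^{-(\Lambda(\sig-\ep/4)+\gamma a)n}.
\]
The constant $C'$ depends on $W$, $M$ and $z$, but not on $n$ or $\sig$. Since
$\|v-su\|^2\le(1+s)(\|v\|^2+s\|u\|^2)$, $s<\ep/4$ and $t\le5/2$, we have
\[
\ep z^2\|u\|^2+t\|u\|^2+t\|v-su\|^2\le(t+2\ep)(\|u\|^2+\|v\|^2).
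\]
By (F2), $W_z$ satisfies \eqref{E}. Thus $W_z\in\Ecal_{\ep z^2}$ for all real
$z\in\Sigma$.

Now fix $\xi\in\Xi$. The convex open set $\{z\in\Sigma:|z|<|z_\xi|\}$ contains the
real interval $(\frac12,\frac34)$. By Lemma \ref{L}(3), with $K=L^2(X;\Fcal_1)$, the
map $z\mapsto W_z$ is analytic from this set to $L^2(X;\Fcal_{1+s_\xi})$. On the real
interval it takes values in the closed subspace $E_{s_\xi}$, and hence it does so
everywhere. For almost every $\xi$, Lemma \ref{L}(3) shows that $(\Theta V)_\xi$ is a
limit of these values. This proves Part I.

\medskip
{\bf Part II}: \emph{Let $W'\in\Ecal_{s'}$, and let $k$ be a bounded measurable
function supported on $\{\xi\in\Xi:s_\xi>s'\}$. Let $kW'$ denote the field
$\xi\mapsto k(\xi)W'$. Then $T^*\Theta^*(kW')\in\Dcal_{a'}$.}

Let $V=\Theta^*(kW')$. Then $V\in L^4(X;L^2(\Omega;\Fcal_1))$, and by (F3)
\[
\Lcal_{z_\xi}V(w;u)=k(\xi)\,W'\Big(\frac{u+sw}{1+s}\Big),\qquad s=s_\xi .
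\]
Formula \eqref{comm} holds for almost every $z=z_\xi$, and an affine map preserves
barycenters. Hence
\[
\Lcal_{z_\xi}(B_n^\sig V)(w;u,v)=k(\xi)\,B_n^{\sig+s}W'\Big(\frac{u+sw}{1+s},\,v+sw\Big).
\]
We have $\|u+sw\|^2\le(1+12s)\|u\|^2+(s^2+s/12)\|w\|^2$, and the same inequality
with $v$ in place of $u$. For $\xi\in\Xi$ we have $s\le5\ep\le1/12$, and also $t+2\ep\le3$. It follows that
\[
(t+2\ep)\Big(\Big\|\frac{u+sw}{1+s}\Big\|^2+\|v+sw\|^2\Big)
\le s\|w\|^2+(t+200\ep)(\|u\|^2+\|v\|^2).
\]
Apply (F2) and Lemma \ref{L}(2) at each $x$, and then Minkowski's inequality. This gives
\[
\|B_n^\sig V\|^2_{L^4(X;L^2(\Omega;\Fcal^2_{2+a'}))}
\le\int_\Xi|k(\xi)|^2\,\|B_n^{\sig+s_\xi}W'\|^2_{L^4(X;\Fcal^2_{t+2\ep})}\frac{d\xi}{2\pi}.
\]
If $1\le\sig\le2-a'$, then $\sig+s_\xi$ lies in the range allowed in \eqref{E}.
By \eqref{gap} and \eqref{slope} the resulting rate is
\[
\Lambda(\sig+s_\xi-\ep/4)+\gamma a\ \ge\ \Lambda(\sig)+c\ep+\gamma a
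\ =\ \Lambda(\sig)+\gamma a'.
\]
Since $B_n^\sig T^*V=T^*B_n^\sig V$, Lemma \ref{T}(2) shows that $T^*V\in\Dcal_{a'}$.

\medskip
{\bf Part III}: Let $\Phi\in L^2(Z;\Fcal_1)$ be orthogonal to $D_{a'}$. By Part II,
$\ip{\Theta T\Phi}{kW'}=0$ for all $k$ and $W'$ as above. So for each
$W'\in\Ecal_{s'}$ the vector $(\Theta T\Phi)_\xi$ is orthogonal to $W'$ in
$L^2(X;\Fcal_{1+s_\xi})$, for almost every $\xi$ with $s_\xi>s'$. Let $s'$ run over the
rationals, and $W'$ over a countable subset of $\Ecal_{s'}$ that is dense in the norm
of $L^2(X;\Fcal_{1+s'})$. We find that $(\Theta T\Phi)_\xi\perp E_{s_\xi}$ for almost
every $\xi\in\Xi$.

For $W\in\Dcal_a$, Part I now gives $\ip{\Theta T_MW}{\Theta T\Phi}=0$ for every $M$.
Passing to the limit gives $\ip{RW}\Phi=0$. Thus $R\Dcal_a\subset D_{a'}$, and the
lemma follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Let $A_1=\sum_gp(g)\rho_1(g)$ and $x_0=e^{-\Lambda(1)-\gamma/2}$. Choose a continuous
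function $\chi\ge0$ on $[0,1]$ which vanishes on $[0,x_0]$ and is positive at
$e^{-\Lambda(1)}$. The spectral measure of $1$ for $A_1$ is $\kappa_1$, so
$\zeta=\chi(A_1)1$ is nonzero. Normalize $\chi$ so that $\|\zeta\|_1=1$.

If $\eta$ is $\delta$-invariant, then
$\|A^n(\eta\otimes1)-\eta\otimes A_1^n1\|\le n\delta$. Approximating $\chi$ by a
polynomial, we can therefore choose $\delta$, independently of $Z$, so that
\begin{equation}\label{delta}
\|\chi(A)(\eta\otimes1)-\eta\otimes\zeta\|\le\tfrac1{20}
\end{equation}
for every $\delta$-invariant $\eta$ with $\|\eta\|_2\le1$. By (F1) we can choose
$\ep_0\le1/400$ so that $\|\zeta\|^2_{1+5\ep_0}\ge1-\frac1{400}$.

By Lemma \ref{start}, $\eta\otimes1\in D_0$. By Lemma \ref{step} there are $j\ge1$ and
$a\in[\frac12,1]$ with $R^j(\eta\otimes1)\in D_a$. For $W\in\Dcal_a$ we have
\[
\ip{A^nW}{\eta\otimes1}=\ip{B_n^1W(0,0)}\eta=O(x_0^n).
\]
A complex measure on $[0,1]$ whose moments are $O(x_0^n)$ is carried by $[0,x_0]$,
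because its Cauchy transform is analytic outside the disc of radius $x_0$. Hence
$D_a$ is orthogonal to $\chi(A)^2(\eta\otimes1)$.

Put $\eta'=\chi(A)(\eta\otimes1)$. As $R$ commutes with $A$, we have shown that
$\ip{R^j\eta'}{\eta'}=0$. As $R$ is positive, it follows that $\ip{R\eta'}{\eta'}=0$,
that is, $\Theta T\eta'=0$. By \eqref{delta},
\[
\|\Theta(T\eta\otimes\zeta)\|\le\tfrac1{20}.
\]
On the other hand, let $V=f\otimes\varphi\otimes\zeta$. Then
$(\Theta V)_\xi=\sqrt\pi\,f\otimes\zeta$, so
$\|\Theta V\|\ge\|f\|_2\|\zeta\|_{1+5\ep}$. Since $\Theta^*\Theta$ is an orthogonal
projection, the choice of $\ep_0$ gives $\|V-\Theta^*\Theta V\|\le\frac1{20}$.
Therefore
\[
|\ip{T\eta}{f\otimes\varphi}|=|\ip{T\eta\otimes\zeta}V|
\le|\ip{\Theta(T\eta\otimes\zeta)}{\Theta V}|+\tfrac1{20}\le\tfrac1{10}.\qedhere
\]
\end{proof}

\section{Systems of groups with property (E) are not dominant}\label{sec-main}

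We first describe the perturbations. This part is valid for every countable group.
Given $S\in\Scal$, let $Y=X\times I\times I$ be the relatively independent square
of $\hat S$ over $X$:
\[
g(x,r_1,r_2)=(gx,S^g_xr_1,S^g_xr_2).
\]
Let $P$ be a system and $C\subset P$ a measurable set. On $I\times I\times P$ define
$r^*=r_1$ over $C$ and $r^*=r_2$ over its complement. Then $r^*$ is uniformly
distributed. So for each $k$ there is a measure isomorphism
$\theta:I\times I\times P\to I$ such that $\theta$ and $r^*$ have the same first $k$
binary digits. The map $\mathrm{id}\times\theta$ carries the system $Y\times P$ to
$\hat S'$ for some $S'\in\Scal$. We call $S'$ a \emph{switch of $S$ along $C$, of order $k$}.

\begin{lem}\label{switch}
For each neighborhood $\Ucal$ of $S$ there are $k_0$, a finite set $F\subset G$ and
$\tau>0$ with the following property. If $k\ge k_0$ and $gC\triangle C$ has measure less than
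$\tau$ for all $g\in F$, then every switch of $S$ along $C$ of order $k$ lies in $\Ucal$.
\end{lem}

\begin{proof}
The topology of $\Scal$ is generated by the functions
\[
S\mapsto(\mu\times\lambda)\{(x,r):x\in B,\ r\in D,\ S^g_xr\in D'\},
\]
where $g\in G$, $B\subset X$ is measurable, and $D,D'$ are dyadic intervals. If
$D,D'$ have order at most $k$, then the value at $S'$ is the probability in $Y\times P$
that $x\in B$, $r^*\in D$ and $r^*\circ g\in D'$. Condition on a point of $P$ outside
$C\triangle g^{-1}C$. Then $(r^*,r^*\circ g)=(r_i,r_i\circ g)$ for a fixed $i$, so the
conditional probability is the value at $S$. Hence the two values differ by at most
the measure of $gC\triangle C$.
\end{proof}

Let $q_k$ be the $k$-th Rademacher function of $r$, viewed as a function on
$X\times I$. Take $P=C$ to be a two point space with equal masses and the trivial action, and choose
$\theta$ so that its $(k+1)$-st digit is the coordinate in $P$. Lemma \ref{switch} then shows that
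\begin{equation}\label{dense}
\{S\in\Scal:\text{ some }q_k\text{ is }\hat S\text{-invariant}\}\ \text{ is dense in }\Scal .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\delta$ and $\ep_0$ from Theorem \ref{key}. By \eqref{dense}, the set $\Scal_0$ of
those $S$ for which some $q_k$ is $\delta$-invariant under $\hat S$ is open and dense.
Choose a countable dense set of functions $\eta$ among the real $\delta$-invariant
functions in the unit ball of $L^2(Z)$. For such an $\eta$ and $k\ge1$, let
$\Scal(k,\eta)$ consist of those $S$ for which there is a Markov intertwiner $J$ from
$Z$ to $\hat S$ with
\[
\ip{J\eta}{q_k}\ge0.99 .
\]
If $S\in\Scal_0$ and $\hat S$ is a factor of $Z$, then $S$ lies in some
$\Scal(k,\eta)$. Indeed, take $J$ to be the conditional expectation and $\eta$ close
to the lift of a $\delta$-invariant $q_k$. Each $\Scal(k,\eta)$ is closed, because the Markov
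operators form a weakly compact set and the Koopman operators of $\hat S$ depend
strongly continuously on $S$. It remains to show that $\Scal(k,\eta)$ has empty interior.

Suppose that $S$ is an interior point. Let $C_M=\{N_M\varphi>0\}\subset P_M$. By the
central limit theorem, the measure of $gC_M\triangle C_M$ tends to
$\frac1\pi\arccos\ip{g\varphi}\varphi$ as $M\to\infty$. By \eqref{phi} and Lemma
\ref{switch} we can fix $\ep\le\ep_0$ so small that, for all large $M$, some switch of
$S$ along $C_M$ of order at least $k$ lies in $\Scal(k,\eta)$. Thus there are Markov
intertwiners $J_M:L^2(Z)\to L^2(Y\times P_M)$ with $\ip{J_M\eta}{F_M}\ge0.99$, where
\[
F_M=q_k(r^*)=\frac{q_k(r_1)+q_k(r_2)}2+f\otimes(2\cdot1_{C_M}-1),\qquad
f=\frac{q_k(r_1)-q_k(r_2)}2 .
\]
Here $\|f\|_2^2=\frac12$ and $\|J_M\eta-F_M\|_2^2\le0.02$. Since $N_M\varphi$ has mean zero,
\[
\ip{F_M}{f\otimes N_M\varphi}=\tfrac12\|N_M\varphi\|_1\longrightarrow\frac1{\sqrt{2\pi}}>0.39 .
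\]
Hence $\ip{J_M\eta}{f\otimes N_M\varphi}>0.39-0.1$ for all large $M$. This contradicts
Theorem \ref{key}, applied with $Y$ in place of $X$.
\end{proof}

\section{The entropy theorem beyond amenable groups}\label{sec-A}

A representation $U$ is \emph{non-amenable} if $U\otimes V$ has no almost
invariant vectors for any unitary representation $V$; see Bekka \cite{Be}. Part (2)
of the next proposition is essentially contained in \cite[Section 6]{AIM}. We include
a proof, based on the Gaussian rotation trick used there and in \cite{PS}.

\begin{prop}\label{crit}
Each of the following conditions implies that $G$ has property {\rm(E)}.
\begin{enumerate}
\item There are a conditionally negative definite $\psi$ on $G$ and a non-amenable
subgroup $G_0$ with $\sum_{g\in G_0}e^{-\psi(g)}<\infty$.
\item $G$ has an unbounded cocycle $b$ in a non-amenable orthogonal representation $U$.
\item A quotient or a finite index subgroup of $G$ has property {\rm(E)}.
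\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $p$ be symmetric, with finite support generating a non-amenable subgroup of
$G_0$. By Kesten's theorem $\max_gp^{*n}(g)$ decays exponentially, and the claim follows.

(2) In the variables $(u+w)/2$ and $(u-w)/2$, the representation $\rho_t\otimes\rho_t$ becomes the
tensor product of $\rho_{2t}$ with the linear action of $U$ on $\Fcal_{2t}$. The
antisymmetric tensors are the functions that are odd in the second variable. So they
form a subrepresentation of $U\otimes V_t$ for some $V_t$. Apply non-amenability to
$1\oplus\bigoplus_tV_t$, with $t$ running over the positive rationals. We obtain a
finite symmetric set $F\ni e$ and $\tau>0$ such that every unit vector of $U$, and every
antisymmetric unit tensor for rational $t$, is moved by at least $\tau$ by some element of $F$.

In particular $F$ fixes at most one point of $H$. If all the finitely generated
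subgroups containing $F$ had bounded orbits, they would all fix this point, and $b$
would be bounded. So, after enlarging $F$, we may assume that $b$ is unbounded on
$G_0=\langle F\rangle$.

Choose a rational $t>0$ with $\|\rho_t(g)1-1\|<\tau/4$ for $g\in F$. Suppose that
$\rho_t$ has a sequence of almost $G_0$-invariant unit vectors $\Phi_j$. The tensor
$\Phi_j\otimes1-1\otimes\Phi_j$ is moved by at most $\tau/2+o(1)$ by the elements of $F$. So its
squared norm, which is $2-2|\Phi_j(0)|^2$, is at most $\frac14+o(1)$. A weak limit point of
the $\Phi_j$ is then a $G_0$-invariant vector that is not orthogonal to $1$. This is
impossible, since $\rho_t(g)1\to0$ weakly when $\psi(g)\to\infty$. Hence
$\|\sum_gp(g)\rho_t(g)\|<1$ for the uniform measure $p$ on $F$, and the action with
cocycle $\sqrt t\,b$ is escaping.

(3) In the first case pull back the affine action and lift $p$. In the second case
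induce the affine action to $G$. Its restriction to the subgroup has the original
action as a direct factor, so the same $p$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
If $G$ has property (E), then it is not amenable, and no system is dominant by Theorem
\ref{main}. Indeed, for a representation of an amenable group with the nonnegative coefficient
$e^{-\psi}$ we have $\sum_gp^{*2n}(g)e^{-\psi(g)}\ge p^{*2n}(e)$, which does not decay exponentially.

If $G$ has property (T), then it is again not amenable. By \eqref{dense} there is an open
dense set of $S$ for which some $q_k$ is almost invariant with respect to a Kazhdan pair.
For these $S$ the extension $\hat S$ is not ergodic, so no ergodic system is dominant.

Let $G$ be amenable. For free ergodic $X$, the assertion is the theorem of
\cite[Section 4]{AGTW} together with \cite[Theorem 1.1]{Lott}. Moreover the generic
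extension of any system is free. Density follows from Lemma \ref{switch}, with $P=C$ a
free system. Freeness is a $G_\delta$ condition because the measure of the fixed point set
of $\hat S^g$ is upper semicontinuous in $S$. Thus a system that is not free is not dominant.

It remains to go through the list. We use the fact that $g\mapsto d(o,go)$ is
conditionally negative definite for any isometric action on a tree, on a CAT$(0)$ cube complex with
its combinatorial metric, or on a real or complex hyperbolic space \cite{BHV,FH,NR}.

(1) Such a group is amenable or satisfies Proposition \ref{crit}(1). In the examples,
let $\psi$ be the displacement function, summed over the factors. By properness and
volume growth, the number of $g$ with $\psi(g)\le n$ grows at most exponentially. So a large
multiple of $\psi$ satisfies the summability condition.

(2) A non-elementary action contains two hyperbolic isometries with four distinct fixed
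points at infinity. High powers of them generate a free group on which $d(o,go)$ grows
linearly in the word length. Apply Proposition \ref{crit}(1) to a large multiple of
the displacement, and then Proposition \ref{crit}(3).

(3) If the group is not amenable, then it is not virtually solvable. By the proof of
the Tits alternative \cite{Ti}, it embeds in $GL_2$ of a local field so as to contain two
hyperbolic elements with four distinct fixed points on the projective line. It then acts
non-elementarily on the Bruhat--Tits tree or on hyperbolic $3$-space, and (2) applies.

(4) If no simple factor is locally isomorphic to $SO(n,1)$ or $SU(n,1)$, then the lattice has
property (T) \cite{BHV}. Otherwise, by Borel's density theorem, it acts non-elementarily on the
hyperbolic space of such a factor.

(5) This is Proposition \ref{crit}(2). A group with positive first $\ell^2$-Betti number
is non-amenable and has an unbounded cocycle in its regular representation \cite{PT},
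and the regular representation of a non-amenable group is non-amenable \cite{Be}.
\end{proof}

Our argument needs linear growth of $\psi$ along a random walk, and it gives no
information when all conditionally negative definite functions grow more slowly. We have not
been able to settle either of the following questions.

\begin{prob}
Can a non-amenable group with the Haagerup property have a dominant system? Does every infinite
countable group with neither property (E) nor property (T) have a dominant ergodic system?
\end{prob}

\end{document}
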